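\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[centering, heightrounded]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hr}{H^1_{\mathrm{rad}}}

\title[Stability of standing waves in all dimensions]{Classification of stable standing waves for double power nonlinear Schr\"odinger equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

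\begin{abstract}
We study the nonlinear Schr\"odinger equation on $\R^d$ with a defocusing power $p$ and a focusing power $q$, where $1<p<q<1+4/d$. The stability of its standing waves $e^{i\om t}\phi_\om$ depends on the slope of $M(\om)=\frac12\|\phi_\om\|_{L^2}^2$, whose sign has been determined for all frequencies only in one dimension. We prove for every $d\ge2$ that $M''(\om)>0$ whenever $M'(\om)=0$. As a result, there is a threshold $\om_c\ge0$ such that the standing wave with frequency $\om>0$ is stable if and only if $\om>\om_c$. We also prove a formula for $M'(0)=\lim_{\om\downarrow0}M'(\om)$ conjectured by Fukaya and Hayashi, and show that $\om_c>0$ if and only if $M'(0)<0$. The proof differentiates the profile equation twice in $\om$ along the level sets of $\phi_\om$, which takes the place of the one-dimensional quadrature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

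\section{Introduction}

This paper is concerned with the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
 i\pt_tu=-\Delta u+|u|^{p-1}u-|u|^{q-1}u,\quad (t,x)\in\R\times\R^d,
\end{equation}
in which a defocusing power competes with a focusing power of higher degree. For $1<p<q<1+4/(d-2)_+$ the Cauchy problem is locally well-posed in $H^1(\R^d)$, and solutions conserve the charge $\frac12\|u\|_{L^2}^2$ and the energy
\[
 E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac1{q+1}\|u\|_{L^{q+1}}^{q+1}.
\]
All solutions are global when $q<1+4/d$ (see \cite{C03}).

For each $\om\ge0$ the stationary equation
\begin{equation}\label{sp}
 -\Delta\phi+\om\phi+\phi^p-\phi^q=0,\quad x\in\R^d,
\end{equation}
has a unique positive radial solution $\phi_\om$ vanishing at infinity (see \cite{PS98, ST00}). It is decreasing in $r=|x|$, it is the ground state of the action $S_\om=E+\frac\om2\|\cdot\|_{L^2}^2$, and it gives the standing wave $e^{i\om t}\phi_\om$ of \eqref{nls}. The decay of $\phi_\om$ is exponential for $\om>0$, while $\phi_0$ decays algebraically and satisfies $\phi_0(r)=O(r^{-2/(p-1)})$ (see \cite{FH21}).

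Stability is understood in the orbital sense.

\begin{definition}\label{def}
Let $\om>0$. We call $e^{i\om t}\phi_\om$ \emph{stable} if to each $\ve>0$ there corresponds $\ve'>0$ such that every solution of \eqref{nls} with $\|u(0)-\phi_\om\|_{H^1}<\ve'$ is global and obeys
\[
 \sup_{t\in\R}\ \inf_{(\vartheta,x_0)\in\R\times\R^d}\|u(t)-e^{i\vartheta}\phi_\om(\cdot-x_0)\|_{H^1}<\ve .
\]
We call it \emph{unstable} if it is not stable.
\end{definition}

By the theory of \cite{GSS87} (see also \cite{W86}), the standing wave is stable if $M'(\om)>0$ and unstable if $M'(\om)<0$, where
\[
 M(\om)=\frac12\|\phi_\om\|_{L^2}^2 .
\]
For a pure power, scaling makes $M$ a power of $\om$. For \eqref{nls} no such formula exists, and the difficulty is to find the sign of $M'$. When $q\ge1+4/d$ every standing wave is unstable by blowup \cite{FH21}, so the interesting range is $1<p<q<1+4/d$.

In one dimension the problem has been solved. Iliev and Kirchev \cite{IK93} expressed $M'(\om)$ as an explicit integral, and Ohta \cite{O95} used it to discover that stability can change with the frequency. Maeda \cite{M08} conjectured that it changes at most once. This was proved by Kfoury, Le Coz and Tsai \cite{KLT22} (see also Hayashi \cite{H21}): all standing waves are stable if $2p+q\le7$, and otherwise there is a frequency $\om_c>0$ such that they are stable exactly for $\om>\om_c$. These works rest on the quadrature of \eqref{sp}.

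For $d\ge2$ the sign of $M'$ has been accessible near the two ends of the branch. Fukuizumi \cite{F03} proved stability for large $\om$. Fukaya and Hayashi \cite{FH21} proved instability for small $\om$ when
\[
 q>\gamma_d(p)=\frac{16+d^2+6d-pd(d+2)}{d(d+2-(d-2)p)}.
\]
To study the stationary solution $\phi_0$, they constructed the limit $\eta_0$ of
\[
 \eta_\om=\pt_\om\phi_\om
\]
as $\om\downarrow0$, first for $d=1$ in \cite{FH23} and recently for $d\ge2$ in \cite{FH26}. They conjectured that
\begin{equation}\label{conj}
 M'(0):=\lim_{\om\downarrow0}M'(\om)=\int_{\R^d}\phi_0\eta_0\,dx\in[-\infty,\infty),
\end{equation}
and proved this when $d=1$, when the integral equals $-\infty$, and when $d\ge6$ and $p\ge d/(d-2)$. Minimization at fixed mass (see \cite{JL22}) gives stable sets of ground states, but, as pointed out in \cite{FH26}, it does not decide the stability at a given frequency. In particular, it was not known how many times the stability can change along the branch.

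We answer this question in all dimensions. The main result is the following.

\begin{theorem}\label{thm:mass}
Let $d\ge2$ and $1<p<q<1+4/d$. If $\om>0$ and $M'(\om)=0$, then $M''(\om)>0$. Consequently, there exists $\om_c\in[0,\infty)$ such that
\[
 M'<0\ \text{ on }(0,\om_c),\qquad M'>0\ \text{ on }(\om_c,\infty).
\]
\end{theorem}

Whether the first interval is empty is decided at zero frequency.

\begin{theorem}\label{thm:zero}
Let $d\ge2$ and $1<p<q<1+4/d$. Then \eqref{conj} holds, and
\[
 \om_c>0\iff M'(0)\in[-\infty,0).
\]
\end{theorem}

Both alternatives occur in every dimension. We have $\om_c>0$ whenever $q\ge\gamma_d(p)$, by Theorem \ref{thm:zero} and \cite[Theorems 1.1 and 1.3]{FH26}. On the line $q=2p-1$ we compute the sharp condition in Appendix \ref{app}. For instance, on this line $\om_c=0$ if and only if $p\le1.64\ldots$ for $d=2$, and if and only if $p\le1.47\ldots$ for $d=3$. For general $(p,q)$ we do not have a closed formula for the sign of $M'(0)$.

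The nondegeneracy $M''(\om_c)>0$ also settles the threshold frequency itself, and we obtain a complete classification for positive frequencies.

\begin{theorem}\label{thm:stab}
Let $d\ge2$, $1<p<q<1+4/d$ and $\om>0$. The standing wave $e^{i\om t}\phi_\om$ of \eqref{nls} is stable if $\om>\om_c$ and unstable if $\om\le\om_c$.
\end{theorem}

Another consequence of Theorem \ref{thm:mass} is the exact number of ground states with prescribed mass $m$. Since $M(\om)\to\infty$ as $\om\to\infty$ and $M(\om)\to M(0)$ as $\om\downarrow0$ (see Sections \ref{sec:sign} and \ref{sec:zero}), the equation $M(\om)=m$ has no positive solution for $m<M(\om_c)$, exactly two for $M(\om_c)<m<M(0)$, and exactly one for $m>M(0)$. For each $m>M(\om_c)$ exactly one of these standing waves is stable.

Let us explain the proof of Theorem \ref{thm:mass}. When $\om$ varies, the level sphere of $\phi_\om$ with radius $r$ moves with the speed $ry$, where
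\[
 y=\frac{\eta_\om}{-r\phi_\om'} .
\]
Along these spheres the nonlinear terms in \eqref{sp} are constant. If we differentiate twice in this direction, no second derivative of the nonlinearity appears, and at a zero of $M'$ we arrive at a formula
\begin{equation}\label{idea}
 M''(\om)=c\int_0^\infty\chi_s'(r)K(r)\,dr,\quad c>0 .
\end{equation}
The kernel $K$ is an explicit expression in $\phi_\om$ and $\eta_\om$. The function $\chi_s$ is the linear combination of $1$, $y$ and $\phi_\om/(r\phi_\om')$ with a double zero at a radius $s$, which we are free to choose when $d\ge5$. We show that $\chi_s'$ has the sign of $r-s$. We then show that $K$ is positive when $d\le4$, and changes sign at most once, from negative to positive, when $d\ge5$. Choosing $s$ at this sign change, or $s=0$ if there is none, makes the integrand in \eqref{idea} positive.

Several of our tools come from the uniqueness theory of ground states. The use of the level as an independent variable goes back to Peletier and Serrin \cite{PS83}, and the Sturm comparison involving $-r\phi'/\phi$ to Kwong \cite{K89} and McLeod \cite{M93}. Determining a solution curve from its direction at every turning point is the usual strategy for exact multiplicity (see \cite{OS99}). At the threshold frequency we adapt the instability argument of Comech and Pelinovsky \cite{CP03} (see also \cite{O11, M12}). Among related problems, the uniqueness of the critical point of $M$ was conjectured for the opposite choice of signs in \eqref{nls} by Killip, Oh, Pocovnicu and Visan \cite{KOPV17} and by Lewin and Rota Nodari \cite{LN20}. We do not treat that case, since our sign analysis uses the signs in \eqref{nls}. For recent uniqueness results at fixed mass for double power equations, see \cite{L26, SZ26}.

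The paper proceeds as follows. Section \ref{sec:key} establishes the monotonicity properties of $\eta_\om$. Section \ref{sec:link} derives the formula \eqref{idea}, and Section \ref{sec:sign} determines the sign of $K$ and proves Theorem \ref{thm:mass}. Theorems \ref{thm:zero} and \ref{thm:stab} are proved in Sections \ref{sec:zero} and \ref{sec:inst}, respectively.

\section{Properties of the key function $\eta_\om$}\label{sec:key}

In this section and the next, $d\ge2$, $1<p<q<1+4/(d-2)_+$ and $\om>0$. We regard radial functions as functions of $r$, and mostly omit the subscript $\om$.

\subsection{The ground state}

Let
\[
 L=-\Delta+\om+p\phi^{p-1}-q\phi^{q-1}.
\]
We use two known facts \cite[Propositions 2.2 and 2.3]{FH26}: $\phi$ minimizes $S_\om$ on the Nehari manifold, and $L$ has no kernel in $\Hr(\R^d)$. The first implies that $L\ge0$ on a subspace of codimension one (see \cite[Lemma 5.5]{FH23}). Moreover,
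\[
 \la L\phi,\phi\ra=-(p-1)(\|\nabla\phi\|_{L^2}^2+\om\|\phi\|_{L^2}^2)-(q-p)\|\phi\|_{L^{q+1}}^{q+1}<0 .
\]
Hence
\begin{equation}\label{morse}
 \text{the maximal subspaces of $\Hr(\R^d)$ on which $\la Lv,v\ra\le0$ have dimension one.}
\end{equation}

\begin{lemma}\label{lem:smooth}
The function $(\om,x)\mapsto\phi_\om(x)$ is smooth on $(0,\infty)\times\R^d$. Locally uniformly in $\om$, both $\phi_\om$ and $-\phi_\om'$ are comparable to $r^{-(d-1)/2}e^{-\sqrt\om r}$ for $r\ge1$, and
\[
 |\pt_\om^j\pt_r^l\phi_\om|\le C_{j,l}(1+r)^j\phi_\om .
\]
\end{lemma}

\begin{proof}
Let $e_\om=r^{1-d/2}K_{d/2-1}(\sqrt\om r)$, where $K_{d/2-1}$ is the modified Bessel function. Near infinity, the decaying positive solutions of \eqref{sp} have the form $Ae_\om(1+v)$, where $A>0$ and
\[
 v(r)=\int_r^\infty\frac{d\rho}{\rho^{d-1}e_\om(\rho)^2}\int_\rho^\infty s^{d-1}e_\om^2\bigl\{(Ae_\om)^{p-1}(1+v)^p-(Ae_\om)^{q-1}(1+v)^q\bigr\}\,ds .
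\]
For large $R$ the right-hand side is a contraction on $\{\|v\|_{L^\infty(R,\infty)}\le1/2\}$. It is smooth in $(v,\om,A)$, because $e_\om^{p-1}$ decays exponentially and $\pt_\om^j\log e_\om=O(r)$. We match these solutions at $r=R$ with the regular solutions, which are parametrized by $\phi(0)$. The derivative of the matching condition in $(\phi(0),A)$ is invertible since $L$ has no radial kernel. By the implicit function theorem and uniqueness, $\phi_\om(0)$ and $A$ are smooth in $\om$, and the estimates follow.
\end{proof}

This lemma justifies all differentiations under the integral sign below, and shows that the boundary terms at infinity which contain $\phi^2$ times a polynomially bounded factor vanish.

We put $\alpha=p-1$, $\beta=q-1$, $\psi=-\phi'>0$ and $D=r\pt_r$, and define
\begin{gather*}
 V=\phi^\beta-\phi^\alpha-\om,\qquad V_j=\beta^j\phi^\beta-\alpha^j\phi^\alpha\quad(j=1,2),\\
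 W=\om+\frac{2}{p+1}\phi^\alpha-\frac2{q+1}\phi^\beta,\qquad
 U=V+W=\frac{\beta}{q+1}\phi^\beta-\frac{\alpha}{p+1}\phi^\alpha,\\
 \theta=\frac{r\psi}{\phi},\qquad \tau=\frac{r\phi}{\psi},\qquad g=\tau V,\qquad \delta=D\log\theta .
\end{gather*}
Then \eqref{sp} reads $-\Delta\phi=V\phi$, we have $L=-\Delta-V-V_1$, and
\begin{gather}
 D\log(r^{d-1}\psi)=g,\qquad \delta=g+\theta-d+2,\label{basic}\\
 DV=-\theta V_1,\qquad DV_1=-\theta V_2,\qquad DW=2\theta U,\label{DV}\\
 L\phi=-V_1\phi,\qquad L(r\psi)=-2V\phi,\qquad L\eta=-\phi,\qquad L\psi=-\frac{d-1}{r^2}\psi .\label{L}
\end{gather}
The set $\{V>0\}$ is an interval containing $r=0$. On it we have $\phi>1$, so $V_1$, $V_2$ and $U$ are positive and $V$ is strictly decreasing. In particular,
\begin{equation}\label{Vmono}
 V(s)>0\implies V(r)-V(s)\text{ has the sign of }s-r\text{ for all }r\ge0 .
\end{equation}

\begin{lemma}\label{lem:poho}
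\textup{(i)} We have $\delta>\tau U$ for all $r>0$.

\textup{(ii)} The function $k=d-g$ is strictly increasing on $\{V>0\}$, and $k=cr^2+O(r^4)$ near $r=0$ with $c>0$. In particular, $g<d$ for all $r>0$.
\end{lemma}

\begin{proof}
(i) The Pohozaev function
\[
 P=r^d(\psi^2-\phi^2W)-(d-2)r^{d-1}\phi\psi=r^{d-1}\phi\psi\,(\delta-\tau U)
\]
satisfies
\[
 P'=r^{d-1}\phi^2\Bigl\{-2\om-\Bigl(\frac{2d}{p+1}-d+2\Bigr)\phi^\alpha+\Bigl(\frac{2d}{q+1}-d+2\Bigr)\phi^\beta\Bigr\}.
\]
Both parentheses are positive, so $P'$ changes sign at most once and is negative for large $r$. Since $P(0)=P(\infty)=0$, we get $P>0$.

(ii) We have $k(0)=0$. From $D\tau=(2-\delta)\tau$, \eqref{basic} and \eqref{DV},
\begin{equation}\label{Dk}
 Dk=r^2V_1-g(2-\delta)=g\Bigl\{\theta\Bigl(1+\frac{V_1}{V}\Bigr)-k\Bigr\}\quad\text{on }\{V>0\}.
\end{equation}
This gives the expansion with $c=(V+V_1)(0)/(d+2)$. On $\{V>0\}$ the function $\theta$ has a positive derivative by (i), and
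\[
 \frac{V_1}{V}=\beta+\frac{\beta\om\phi^{-\alpha}+\beta-\alpha}{\phi^{\beta-\alpha}-1-\om\phi^{-\alpha}}
\]
is increasing in $r$. At a first zero of $Dk$ in $r>0$, the expression in braces in \eqref{Dk} would thus vanish with a positive derivative. This is impossible, since it is positive before that point.
\end{proof}

\subsection{The sign of $\eta_\om$}

Let $h$ be a decaying solution of $Lh=0$ on $(0,\infty)$ which is positive for large $r$. If $h$ had no zero, $L$ would be nonnegative, and two zeros would contradict \eqref{morse}. So $h$ has exactly one zero $r_h$. Since $L$ has no radial kernel, $h$ is singular at the origin, and $r^{d-1}h'\to\ell>0$ as $r\to0$. For $\zeta$ in the space
\[
 \mathcal Z=\operatorname{span}\{\phi,\ r\psi,\ \eta\},
\]
Green's formula gives
\begin{equation}\label{green}
 \int_s^\infty r^{d-1}hL\zeta\,dr=
 \begin{cases}s^{d-1}(h\zeta'-h'\zeta)(s)&\text{if }s>0,\\ -\ell\zeta(0)&\text{if }s=0.\end{cases}
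\end{equation}

\begin{lemma}\label{lem:eta}
We have $V(r_h)>0$, and $H(s):=\int_s^\infty r^{d-1}h\phi\,dr>0$ for all $s\ge0$. There exists $r_0\in(r_h,\infty]$ such that $\eta>0$ on $[0,r_0)$ and $\eta<0$ on $(r_0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{green} with $\zeta=r\psi$, we have $\int_{r_h}^\infty r^{d-1}h\phi V\,dr>0$ and $\int_0^\infty r^{d-1}h\phi V\,dr=0$. The first relation gives $V(r_h)>0$. The second, together with \eqref{Vmono}, gives
\[
 V(r_h)H(0)=\int_0^\infty r^{d-1}h\phi\,(V(r_h)-V)\,dr>0 .
\]
Since $H$ is increasing on $[0,r_h]$ and positive on $[r_h,\infty)$, it is positive everywhere. Now \eqref{green} with $\zeta=\eta$ yields $\eta(0)>0$ and $\eta(r_h)>0$. The restriction of $\eta$ to a component of $\{\eta>0\}$ is a negative direction of $L$, because $L\eta=-\phi$. By \eqref{morse} there is only one component $[0,r_0)$. A zero of $\eta$ beyond $r_0$ would be a local maximum with $\eta''=\phi>0$, which is impossible.
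\end{proof}

Note that $r_0<\infty$ if $M'(\om)\le0$. The next lemma restricts the double zeros of the elements of $\mathcal Z$.

\begin{lemma}\label{lem:tan}
Let $\zeta\in\mathcal Z$ satisfy $\zeta(s)=\zeta'(s)=0$ for some $s\ge0$, and write $L\zeta=\phi F$. Assume that $F\ge0$ on $[s,\infty)$. If $s<r_h$, assume further that $(r-r_h)(F(r)-F(r_h))\ge0$ on $[s,\infty)$. Then $F\equiv0$ on $[s,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{green}, $\int_s^\infty r^{d-1}h\phi F\,dr=0$. This proves the claim if $s\ge r_h$. If $s<r_h$, we write the integral as
\[
 \int_s^\infty r^{d-1}h\phi\,(F-F(r_h))\,dr+F(r_h)H(s).
\]
Both terms are nonnegative, so both vanish.
\end{proof}

\subsection{Monotonicity}

We set
\[
 y=\frac{\eta}{r\psi},\qquad w=-Dy,\qquad N=r^d\psi^2w=-r^{d+1}\psi^2y' .
\]
Conjugating $L$ by $r\psi$, we define $T\chi=(r/\psi)L(r\psi\chi)$. By \eqref{basic} and \eqref{L},
\begin{equation}\label{T}
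 T\chi=-D^2\chi+(d-2-2g)D\chi-2g\chi
 =-\frac{(r^{d+1}\psi^2\chi')'+2r^d\psi\phi V\chi}{r^{d-1}\psi^2}.
\end{equation}
We have $Ty=-\tau$ and $T(1/\theta)=-\tau V_1$. The first equation can be written in either of the forms
\begin{equation}\label{Dw}
 Dw=(d-2-2g)w+2gy-\tau,\qquad N'=r^d\psi\phi\,(2Vy-1).
\end{equation}
The functions $r^2y$ and $r^2/\theta$ are smooth and even in $r$, and positive at $r=0$. In particular $N>0$ for small $r>0$.

As long as $N>0$, the curve $r\mapsto(y,1/\theta)$ is a graph over the $y$-axis. The slope and the intercept of its tangent line are
\[
 \lam=\frac{(1/\theta)'}{y'}=\frac{\delta}{\theta w},\qquad \mu=\frac1\theta-\lam y .
\]
Both extend to smooth even functions near $r=0$, with $\lam(0)=\phi(0)/\eta(0)$. For a fixed radius $s$ we define
\begin{equation}\label{chi}
 \chi_s=\frac1\theta-\mu(s)-\lam(s)y,\qquad \zeta_s=r\psi\chi_s=\phi-\mu(s)r\psi-\lam(s)\eta .
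\end{equation}
Then $\zeta_s\in\mathcal Z$ satisfies $\zeta_s(s)=\zeta_s'(s)=0$, and $L\zeta_s=\phi\Pi_s$, where
\begin{equation}\label{Pis}
 \begin{aligned}
 \Pi_s&=\lam(s)-V_1+2\mu(s)V\\
 &=(\lam(s)-2\om\mu(s))+(\alpha-2\mu(s))\phi^\alpha+(2\mu(s)-\beta)\phi^\beta .
 \end{aligned}
\end{equation}
Put $\Pi=\lam-V_1+2\mu V$ and $\Xi=V_2-2\mu V_1$, so that $\Pi(s)=\Pi_s(s)$. The equation for $1/\theta$ reads $(\lam N)'=r^d\psi\phi\,(2V/\theta-V_1)$. Combining it with \eqref{Dw}, we obtain
\begin{equation}\label{lamode}
 N\lam'=r^d\psi\phi\,\Pi,\qquad \mu'=-y\lam',\qquad D(N\Pi)=N\theta\,\Xi .
\end{equation}
The second equation shows that $\lam'=O(r^3)$ near the origin. Hence $\Pi(0)=0$ and
\begin{equation}\label{chi0}
 \chi_0=(\mu-\mu(0))+(\lam-\lam(0))y=O(r^2),\qquad \chi_0'=O(r).
\end{equation}

\begin{proposition}\label{prop:mono}
Assume that $r_0<\infty$. Then $N>0$ on $(0,\infty)$. On $[0,r_0]$ the function $\lam$ is positive and strictly decreasing, and $2\mu>\beta$. Moreover, $\lam<\lam(r_0)$ on $(r_0,\infty)$.

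In particular, for each $s\in[0,r_0]$ the derivative $\chi_s'=(\lam-\lam(s))y'$ has the sign of $r-s$, and $\zeta_s\ge0$.
\end{proposition}

\begin{proof}
Let $(0,R)$ be the maximal interval on which $N>0$.

\smallskip
\emph{Step 1: $R>r_0$.} If $R<\infty$, then $N(R)=0$ and $N'(R)\le0$. Thus $\zeta=y(R)r\psi-\eta$ has a double zero at $R$, and
\begin{equation}\label{FR}
 L\zeta=\phi F,\qquad F=1-2y(R)V,\qquad F(R)\ge0 .
\end{equation}
If $R\le r_0$, then $y(R)\ge0$. By \eqref{Vmono} and $V(r_h)>0$, the function $F$ satisfies the assumptions of Lemma \ref{lem:tan} with $s=R$. This is a contradiction, as $F$ does not vanish identically.

\smallskip
\emph{Step 2: the sign of $\Pi$ near the origin.} By \eqref{Pis},
\[
 D\Pi_s=\theta(V_2-2\mu(s)V_1)=\theta\phi^\alpha\bigl\{\alpha(2\mu(s)-\alpha)-\beta(2\mu(s)-\beta)\phi^{\beta-\alpha}\bigr\}.
\]
If $2\mu(s)\ge\beta$ and $\Xi(s)\ge0$, this is positive for $r>s$. Lemma \ref{lem:tan} therefore gives, for $s\in[0,R)$,
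\begin{equation}\label{star}
 2\mu(s)\ge\beta\ \text{ and }\ \Xi(s)\ge0\implies\Pi(s)<0 .
\end{equation}
Note that $\Xi(s)>0$ holds automatically if $2\mu(s)=\beta$.

The function $\zeta=\phi-\frac\beta2r\psi-\lam(0)\eta$ has a double zero at the origin, and
\[
 L\zeta/\phi=\lam(0)-V_1+\beta V=\lam(0)-\beta\om-(\beta-\alpha)\phi^\alpha
\]
is strictly increasing in $r$. By Lemma \ref{lem:tan} it is negative at $r=0$. Comparing this with $\Pi(0)=0$, we get $2\mu(0)>\beta$. Then $\Xi(0)<0$ by \eqref{star}, and $\Pi<0$ for small $r>0$ by \eqref{lamode}.

\smallskip
\emph{Step 3: monotonicity on $(0,R)$.} Let $(0,R_1)\subset(0,R)$ be the maximal interval on which $\Pi<0$ and $2\mu>\beta$. There $\lam'<0$, and $\mu'$ has the sign of $y$. Suppose that $R_1<R$. If $\Pi(R_1)=0$, then $\Xi(R_1)\ge0$ by \eqref{lamode}, contrary to \eqref{star}. Hence $2\mu(R_1)=\beta$, and this forces $R_1>r_0$ because $\mu$ increases as long as $y>0$. So $R_1>r_0$ in all cases, and on $[0,r_0]$ the function $\lam$ is strictly decreasing and $2\mu>\beta$.

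At any point of $(r_0,R)$ where $2\mu=\beta$, we have $\Pi<0$ by \eqref{star}, and so $\mu'<0$. It follows that $2\mu\le\beta$ on $[R_1,R)$. Suppose that $\lam$ takes the value $\lam(r_0)$ again in $(r_0,R)$, and let $r_2$ be the first such point. Then $r_2\ge R_1$. Since $\chi_{r_0}'>0$ on $(r_0,r_2)$,
\[
 \mu(r_2)-\mu(r_0)=\chi_{r_0}(r_2)>0,
\]
which contradicts $2\mu(r_2)\le\beta<2\mu(r_0)$. Thus $\lam<\lam(r_0)$ on $(r_0,R)$.

\smallskip
\emph{Step 4: $R=\infty$.} Suppose that $R<\infty$. Since $\lam$ is bounded above and $\lam N=r^d\psi^2\delta/\theta$, we have $\delta(R)\le0$. Lemma \ref{lem:poho} (i) gives $U(R)<0$, and hence $U<0$ on $[R,\infty)$. By \eqref{DV},
\[
 W(r)\le W(R)=U(R)-V(R)<-V(R)\quad\text{for }r\ge R .
\]
Let $\zeta$ and $F$ be as in \eqref{FR}, where now $y(R)<0$. For $r\ge R$,
\[
 \Phi(r):=\int_r^\infty\psi L\zeta\,d\rho=\frac{\phi^2}{2}\bigl(1+2y(R)W\bigr)>\frac{\phi^2}2F(R)\ge0 .
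\]
On $[R,\infty)$ we have $h>0$, and by the last identity in \eqref{L},
\[
 r^{d-1}\psi^2(h/\psi)'=(d-1)\int_r^\infty\rho^{d-3}h\psi\,d\rho>0 .
\]
So $r^{d-1}h/\psi$ is positive and increasing there, and an integration by parts gives
\[
 \int_R^\infty r^{d-1}hL\zeta\,dr=-\int_R^\infty\frac{r^{d-1}h}{\psi}\,\Phi'\,dr>0 .
\]
This contradicts \eqref{green}.

\smallskip
\emph{Step 5: $\lam(r_0)>0$.} Otherwise the first two coefficients in the second line of \eqref{Pis} are negative for $s=r_0$, so $\phi^{-\beta}\Pi_{r_0}$ is decreasing in $r$. Since $\Pi(r_0)<0$, we get $\Pi_{r_0}<0$ on $[r_0,\infty)$. As $r_0>r_h$, this contradicts Lemma \ref{lem:tan} applied to $-\zeta_{r_0}$.
\end{proof}

\section{The link between $M''(\om)$ and $\eta_\om$}\label{sec:link}

For $j=1,p,q$ we put
\[
 I_j(\om)=\int_0^\infty r^{d-1}\phi^j\eta\,dr,\qquad m(\om)=\int_0^\infty r^{d-1}\phi^2\,dr .
\]
Then $m'=2I_1$, and $M'$ is a positive constant multiple of $I_1$. Pairing the first two identities in \eqref{L} with $\eta$, we find
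\begin{equation}\label{moments}
 \beta I_q-\alpha I_p=m,\qquad I_q-I_p-\om I_1=\frac d4m .
\end{equation}

We define the kernel $K$ by
\begin{equation}\label{K}
 K=(d+2)G-NJ,\qquad G(r)=\int_0^r\rho^{d-1}\phi\eta\,d\rho,\qquad J=(d+2)y-3w .
\end{equation}
Its limit at infinity is $(d+2)I_1$.

\begin{theorem}\label{thm:formula}
Assume that $r_0<\infty$. Let $s=0$, or let $d\ge5$ and $s\in[0,r_0]$. Then
\begin{equation}\label{formula}
 \lam(s)I_1'+\bigl((d+2)\mu(s)-2\bigr)I_1
 =\int_0^s\chi_s'K\,dr+\int_s^\infty\chi_s'\bigl(K-(d+2)I_1\bigr)\,dr .
\end{equation}
\end{theorem}

The proof uses the derivative along the level sets of $\phi_\om$,
\[
 \cD=\pt_\om+yD,
\]
which acts on functions of $(\om,r)\in(0,\infty)^2$. It satisfies
\[
 \cD\phi=0,\qquad \cD r=ry,\qquad \cD V=-1,\qquad \cD D=D\cD+wD .
\]
Since $\theta=-D\log\phi$ and $\tau=r^2/\theta$, it follows that
\begin{equation}\label{calD}
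 \cD\theta=w\theta,\qquad \cD\tau=(2y-w)\tau,\qquad \cD g=(2y-w)g-\tau .
\end{equation}
We set $z=\cD y+dy^2$, so that $\cD^2(r^d)=d\,r^dz$.

\begin{lemma}\label{lem:B}
We have $Tz=-B$ and $K'=r^{d-1}\psi^2B$, where
\begin{equation}\label{B}
 B=2\tau J+4(d-1)w^2-2g\bigl(3w^2-6yw+(d+2)y^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0=\cD y$. By the commutation relation,
\[
 \cD w=-Dz_0+w^2,\qquad \cD Dw=-D^2z_0+3wDw .
\]
Applying $\cD$ to the first equation in \eqref{Dw}, and using \eqref{calD} and \eqref{Dw}, we get
\begin{align*}
 Tz_0&=-3wDw+(d-2-2g)w^2+2(y-w)\cD g-\cD\tau\\
 &=-2(d-2)w^2+g(6w^2-12yw+4y^2)-\tau(4y-6w).
\end{align*}
Moreover $T(y^2)=-2w^2-2\tau y+2gy^2$. Adding $d$ times this to $Tz_0$ gives $Tz=-B$.

Next, \eqref{Dw} yields
\begin{equation}\label{DJ}
 DJ=-(4d-4-6g)w-6gy+3\tau .
\end{equation}
Since $G'=r^{d-1}\psi^2\tau y$ and $N'=r^{d-1}\psi^2(2gy-\tau)$, we obtain
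\[
 K'=r^{d-1}\psi^2\bigl\{(d+2)\tau y-(2gy-\tau)J-wDJ\bigr\}=r^{d-1}\psi^2B .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We write $L\zeta_s=\pi(\phi)$. By \eqref{Pis}, $\pi(\phi)=c_1\phi+c_p\phi^p+c_q\phi^q$ with
\[
 c_1=\lam(s)-2\om\mu(s),\qquad c_p=\alpha-2\mu(s),\qquad c_q=2\mu(s)-\beta .
\]
These coefficients are kept fixed when we differentiate in $\om$.

We first record the behavior at the origin. Since $r^2y$ is smooth in $(\om,r)$,
\[
 z=O(r^{-4}),\qquad z'=O(r^{-5}),\qquad K=O(r^{d-2}).
\]
In general $\chi_s=O(r^{-2})$ and $\chi_s'=O(r^{-3})$, while for $s=0$ we have \eqref{chi0} and $\pi(\phi)=O(r^2)$. Therefore the three quantities
\[
 \chi_sK,\qquad r^{d+1}\psi^2(\chi_sz'-\chi_s'z),\qquad r^dy\,\pi(\phi)\eta
\]
are $O(r^{d-4})$ in general and $O(r^d)$ for $s=0$. Under our assumption they tend to zero as $r\to0$.

Since $\chi_s(s)=0$, the right-hand side of \eqref{formula} equals $-\int_0^\infty\chi_sK'\,dr$. By Lemma \ref{lem:B} and \eqref{T},
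\[
 -\int_0^\infty\chi_sK'\,dr=\int_0^\infty r^{d-1}\psi^2\chi_sTz\,dr=\int_0^\infty r^{d-1}\psi^2zT\chi_s\,dr=\int_0^\infty r^d\psi z\,\pi(\phi)\,dr .
\]
From $\eta=\phi\theta y$ and \eqref{calD} we have $\cD\eta=r\psi(wy+\cD y)$, and hence
\[
 \pt_\om\bigl(r^{d-1}\pi(\phi)\eta\bigr)+\pt_r\bigl(r^dy\,\pi(\phi)\eta\bigr)
 =r^{d-1}\pi(\phi)\bigl(\cD\eta+(dy-w)\eta\bigr)=r^d\psi z\,\pi(\phi).
\]
So the last integral equals
\[
 c_1I_1'+c_pI_p'+c_qI_q'=\lam(s)I_1'-(\beta I_q'-\alpha I_p')+2\mu(s)(I_q'-I_p'-\om I_1').
\]
Finally, differentiation of \eqref{moments} gives $\beta I_q'-\alpha I_p'=2I_1$ and $I_q'-I_p'-\om I_1'=\frac{d+2}2I_1$. This proves \eqref{formula}.
\end{proof}

\begin{remark}
If $q\ge1+4/d$, then $M'<0$ for all $\om>0$. Indeed, \eqref{moments} gives $\beta\om I_1+(\beta-\alpha)I_p=(1-d\beta/4)m\le0$, while $I_p>\phi(r_0)^\alpha I_1$ by Lemma \ref{lem:eta}, with the convention $\phi(\infty)=0$.
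\end{remark}

\section{Sign changes of the kernel}\label{sec:sign}

In this section $d\ge2$ and $1<p<q<1+4/d$, and we assume that $r_0<\infty$ until the proof of Theorem \ref{thm:mass}. Our aim is the following.

\begin{proposition}\label{prop:K}
There exists $s\in[0,r_0)$ such that $K<0$ on $(0,s)$ and $K>0$ on $(s,r_0]$. If $d\le4$, then $s=0$.
\end{proposition}

We show that $K'>0$ at every zero of $K$. The argument depends on the size of $g$. The region $\{g>\frac23(d+2)\}$ is empty for $d\le4$, and for $d\ge5$ we need an estimate on $\phi$ there.

\begin{lemma}\label{lem:inner}
Let $d\ge5$. If $r\in(0,r_0)$ and $g(r)>\frac23(d+2)$, then $J'(r)<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poho}, the set $\{r>0: g>\frac23(d+2)\}$ is an interval $(0,r_*)$, on which $V>0$, $\delta>0$ and $0<k<(d-4)/3$. We claim that
\begin{equation}\label{claim}
 Dk<2k\delta\quad\text{on }(0,r_*).
\end{equation}
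This holds near the origin, where $Dk/k\to2$ and $\delta\to2$. It is therefore enough to show that $D(Dk-2k\delta)<0$ at any point of $(0,r_*)$ where $Dk=2k\delta$.

Put $\ve=2-\delta=k-\theta$. At such a point, \eqref{Dk} gives
\[
 r^2V_1=2k\delta+g\ve,\qquad D\ve=Dk-\theta\delta=\delta(k+\ve),\qquad Dg=-2k\delta .
\]
We differentiate $Dk=r^2V_1-g\ve$ and use $D(r^2V_1)\le2r^2V_1$. This yields
\begin{align*}
 D^2k&\le4k\delta+2g\ve+2k\delta\ve-g\delta(k+\ve),\\
 D(2k\delta)&=4k\delta^2-2k\delta(k+\ve).
\end{align*}
Since $2k-g=3k-d<-4$, we obtain
\begin{equation}\label{DD}
 D(Dk-2k\delta)\le g\ve^2+k\delta(2k-g-4+8\ve)\le g\ve^2+8k\delta(\ve-1).
\end{equation}
If $\ve\le0$, then $g|\ve|=2k\delta-r^2V_1<2k\delta$, and the right-hand side is negative.

Let $\ve>0$, so that $\theta<k$ and $\delta<2$. With $C_0=\frac12(p+1)(q+1)$ we have
\[
 C_0U-V_1=\frac{\alpha\beta}{2}(\phi^\beta-\phi^\alpha)>0 .
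\]
Lemma \ref{lem:poho} (i) then gives $r^2V_1<C_0\theta\delta$, and hence $g\ve<(C_0-2)k\delta$. From $p<q<1+4/d$ and $d\ge5$ we have $C_0-2<8(d+1)/d^2<2$. Using $k/g<(d-4)/(2(d+2))$, we find
\[
 \ve<\frac{8(d+1)(d-4)}{d^2(d+2)}<\frac{8(d-4)}{d^2}\le\frac12,\qquad g\ve^2<k\delta .
\]
So the right-hand side of \eqref{DD} is less than $-3k\delta$, and \eqref{claim} is proved.

On $(0,r_0)$ we have $w=\delta/(\theta\lam)$, where $\lam$ is positive and decreasing by Proposition \ref{prop:mono}. For $r<\min\{r_0,r_*\}$ it follows from $D\delta=\theta\delta-Dk$ and \eqref{claim} that
\[
 D\log w\ge\frac{D\delta}{\delta}-\delta=k-2-\frac{Dk}{\delta}>-2-k>-\frac{d+2}{3}.
\]
Therefore $DJ=-w\,(d+2+3D\log w)<0$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $r\in(0,r_0)$ and $K(r)=0$, then $K'(r)>0$.
\end{lemma}

\begin{proof}
Put $n=d+2$. At the given point $y$, $w$, $G$ and $N$ are positive, and so is $J=nG/N$. We first show that
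\begin{equation}\label{ratio}
 (2V-1/y)J<n .
\end{equation}
This is obvious if $V(r)\le0$. If $V(r)>0$, then $2V-1/y$ is strictly decreasing on $(0,r]$. Since $N'=(2V-1/y)G'$ by \eqref{Dw}, integration gives $N>(2V-1/y)G$ at $r$, which is \eqref{ratio}.

\smallskip
\emph{Case 1: $g>2n/3$.} Then $d\ge5$, because $g<d$. By \eqref{ratio} and Lemma \ref{lem:inner},
\[
 K'=G'\bigl\{n-(2V-1/y)J\bigr\}-NJ'>0 .
\]

\emph{Case 2: $g\le2n/3$.} Let $\xi=w/y$. Since $J=y(n-3\xi)>0$, we have $0<\xi<n/3$. By \eqref{B},
\[
 \frac{B}{2y^2}=\frac\tau y\,(n-3\xi)+2(d-1)\xi^2-g\,(3\xi^2-6\xi+n).
\]
The last parenthesis is positive, so $B>0$ if $g\le0$. Let $g>0$. Multiplying \eqref{ratio} by $\tau/y$, we get
\[
 \frac\tau y>\frac{2g(n-3\xi)}{2n-3\xi}.
\]
Moreover, since $\xi(2n-3\xi)\le n^2/3$,
\[
 3\xi^2-6\xi+n-\frac{2(n-3\xi)^2}{2n-3\xi}=3\xi^2\Bigl(1-\frac{n}{\xi(2n-3\xi)}\Bigr)\le\frac{3(d-1)}{n}\,\xi^2 .
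\]
Consequently $B/(2y^2)>(d-1)(2-3g/n)\xi^2\ge0$, and $K'>0$ by Lemma \ref{lem:B}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
We have $K(r_0)=(d+2)G+3Nw>0$. By Lemma \ref{lem:zero}, $K$ has at most one zero in $(0,r_0)$, and is negative before it. It remains to check that $K>0$ near the origin when $d\le4$.

Near the origin $w=2y(1+O(r^2))$. For $d=2,3$ this gives $J<0$, and so $K>0$. For $d=4$ the function $J=6y-3w$ is smooth at $r=0$, and \eqref{DJ} becomes
\[
 DJ=-3kw-gJ+3\tau .
\]
As $r\to0$ we have $DJ\to0$, $g\to4$ and $\tau\to4/V(0)$, and $kw$ has a positive limit by Lemma \ref{lem:poho} (ii). Hence $J(0)<3/V(0)$. Since $N/G\to2V(0)$, we conclude that $K/G\to6-2V(0)J(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $M'(\om)\le0$, so that $r_0<\infty$ and $I_1\le0$. We apply Theorem \ref{thm:formula} with the radius $s$ of Proposition \ref{prop:K}. On $(0,s)$ both $\chi_s'$ and $K$ are negative. On $(s,\infty)$ we have $\chi_s'>0$ by Proposition \ref{prop:mono}, and we claim that $K-(d+2)I_1>0$ there. This is clear on $(s,r_0]$. For $r>r_0$ we have $\eta<0$, $N>0$ and $J<0$, and so
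\[
 K-(d+2)I_1=-(d+2)\int_r^\infty\rho^{d-1}\phi\eta\,d\rho-NJ>0 .
\]
Thus the right-hand side of \eqref{formula} is positive. Since $\mu(s)>0$, we obtain
\begin{equation}\label{main}
 M'(\om)\le0\implies\lam(s)M''(\om)>2M'(\om).
\end{equation}
As $\lam(s)>0$, this proves the first assertion. It follows that $M'$ has at most one zero, and that it passes there from negative to positive values.

It remains to see that $M'$ is positive somewhere. Let $\sigma=d\beta/4\in(0,1)$. By \eqref{sp} and the Gagliardo--Nirenberg inequality,
\[
 \|\nabla\phi\|_{L^2}^{2\sigma}(\om\|\phi\|_{L^2}^2)^{1-\sigma}\le\|\nabla\phi\|_{L^2}^2+\om\|\phi\|_{L^2}^2\le\|\phi\|_{L^{q+1}}^{q+1}\le C\|\nabla\phi\|_{L^2}^{2\sigma}\|\phi\|_{L^2}^{q+1-2\sigma}.
\]
Hence $\om^{1-\sigma}\le C\|\phi\|_{L^2}^{\beta}$, and $M(\om)\to\infty$ as $\om\to\infty$.
\end{proof}

\section{The zero frequency limit}\label{sec:zero}

We use the following result of \cite[Theorem 1.1]{FH26}. If $d\ge2$ and $p<1+4/d$, then the equation
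\[
 (-\Delta+p\phi_0^{p-1}-q\phi_0^{q-1})\eta_0=-\phi_0
\]
has a unique radial $C^2$ solution for which $\eta_0/(r^2\phi_0)$ has a finite negative limit at infinity, and $\eta_\om\to\eta_0$ in $C^2_{\mathrm{loc}}$ as $\om\downarrow0$. We also have $\phi_\om\to\phi_0$ (see \cite{FH21}), and by the preceding statement this convergence holds in $C^2_{\mathrm{loc}}$. What \eqref{conj} requires in addition is a bound on the tail of $\eta_\om$ which is uniform in $\om$.

\begin{lemma}\label{lem:tail}
Let $\max\{2/\beta,d/2\}<\kappa<2/\alpha$. There exist $R,C,\om_1>0$ such that for $0<\om<\om_1$ and $r\ge R$,
\[
 \theta_\om>\kappa,\qquad -Cr^2\phi_\om\le\eta_\om\le0,\qquad \phi_\om\le\phi_0 .
\]
\end{lemma}

\begin{proof}
Since $\phi_0=O(r^{-2/\alpha})$, there are arbitrarily large $R$ with $-R\phi_0'(R)>\kappa\phi_0(R)$. We choose one for which $\eta_0(R)<0$ and $\beta\phi_0(R)^{\beta-\alpha}<\alpha$. These three inequalities persist for small $\om>0$. Then $V<0$ and $V_1<0$ on $[R,\infty)$, so the maximum principle holds for $L$ there. From
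\[
 L(r\psi-\kappa\phi)=\phi\bigl\{2\om+(2-\kappa\alpha)\phi^\alpha+(\kappa\beta-2)\phi^\beta\bigr\}>0
\]
we get $\theta>\kappa$ on $[R,\infty)$. This implies
\[
 L(r^2\phi)=\phi\,(4\theta-2d-r^2V_1)\ge(4\kappa-2d)\phi\quad\text{on }[R,\infty).
\]
Since $L\eta=-\phi$, and $\eta_\om(R)/\phi_\om(R)$ is negative and bounded, comparison gives the bounds on $\eta_\om$. The last inequality follows by integration in $\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Lemma \ref{lem:tail}, $-Cr^2\phi_0^2\le\phi_\om\eta_\om\le0$ for $r\ge R$. If $|x|\phi_0\in L^2(\R^d)$, then \eqref{conj} follows by dominated convergence. If not, the integral in \eqref{conj} equals $-\infty$, and \eqref{conj} follows from Fatou's lemma. Dominated convergence also gives $M(\om)\to M(0)$.

If $M'(0)<0$, then clearly $\om_c>0$. Conversely, let $\om_c>0$ and $0<\om<\min\{\om_1,\om_c\}$, and let $s=s(\om)$ be as in \eqref{main}. By Proposition \ref{prop:mono}, $\zeta_s(R)\ge0$ and $2\mu(s)>\beta$. Hence
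\[
 \lam(s)|\eta_\om(R)|\ge\phi_\om(R)\bigl(\mu(s)\theta_\om(R)-1\bigr)\ge\phi_\om(R)\Bigl(\frac{\beta\kappa}2-1\Bigr).
\]
So $2/\lam(s)\le C_1$ with a constant independent of small $\om$, and \eqref{main} yields $M''>C_1M'$. The negative function $e^{-C_1\om}M'(\om)$ is therefore increasing for small $\om$, and $M'(0)<0$.
\end{proof}

\begin{remark}
The proof of \eqref{conj} uses only $p<1+4/d$, and allows any $q\in(p,1+4/(d-2)_+)$. The cases with $p\ge1+4/d$ and $\phi_0\in L^2(\R^d)$ are covered by \cite[Theorem 1.2]{FH26}. Thus \eqref{conj} holds whenever $\phi_0\in L^2(\R^d)$.
\end{remark}

\section{Proof of instability}\label{sec:inst}

For $\om\ne\om_c$, Theorem \ref{thm:stab} follows from Theorem \ref{thm:mass} and \cite{GSS87}. It remains to prove the instability at $\om_c$ when $\om_c>0$. We follow the idea of \cite{CP03}, and give the argument because the nonlinearity in \eqref{nls} may be only of class $C^1$. By \cite[Lemma 5.2]{FH23} it is enough to prove the following.

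\begin{proposition}
Let $\om_c>0$. There exists $\ve_0>0$ such that, for every small $\ve>0$, the solution of \eqref{nls} with $u(0)=(1-\ve)\phi_{\om_c}$ satisfies
\[
 \sup_{t\ge0}\ \inf_{\vartheta\in\R}\|u(t)-e^{i\vartheta}\phi_{\om_c}\|_{H^1}\ge\ve_0 .
\]
\end{proposition}

\begin{proof}
We write $L_\om$ for $L$, and $L_\om^-=-\Delta-V$. Since $\la L_{\om_c}\phi_{\om_c},\phi_{\om_c}\ra<0$, for small $\ve>0$ we have
\[
 S_{\om_c}(u(0))\le S_{\om_c}(\phi_{\om_c}),\qquad \nu:=M(\om_c)-\tfrac12\|u(0)\|_{L^2}^2>0 .
\]
Suppose that $u(t)$ stays within distance $\ve_0$ of the orbit of $\phi_{\om_c}$ for all $t\ge0$. We have $(\eta_\om,L_\om\phi_\om)_{L^2}=-\|\phi_\om\|_{L^2}^2\ne0$. So for small $\ve_0$ the implicit function theorem gives $C^1$ functions $\vartheta(t)$ and $\om(t)$ such that
\[
 u=e^{i\vartheta}(\phi_\om+v),\qquad v=v_1+iv_2,\qquad (v_1,L_\om\phi_\om)_{L^2}=(v_2,\phi_\om)_{L^2}=0,
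\]
where $v_1,v_2$ are real and radial. With $l=\om-\om_c$ we have $|l|+\|v\|_{H^1}\le C\ve_0$.

By \eqref{morse}, $L_\om$ is coercive on the radial functions orthogonal to $L_\om\phi_\om$. The operator $L_\om^-$ has the positive null function $\phi_\om$, so it is coercive on the orthogonal complement of $\phi_\om$. Taylor's formula and the conservation laws give
\[
 c\|v\|_{H^1}^2\le S_\om(u)-S_\om(\phi_\om)\le-l\nu-\int_{\om_c}^{\om}\bigl(M(\om')-M(\om_c)\bigr)\,d\om',
\]
where we used $\frac{d}{d\om}S_\om(\phi_\om)=M(\om)$. Since $M'(\om_c)=0$, it follows that
\begin{equation}\label{v}
 \|v\|_{H^1}^2\le C|l|(\nu+l^2).
\end{equation}

The equation for $v$ is
\[
 i\dot v+i\dot\om\eta_\om=(\dot\vartheta-\om)(\phi_\om+v)+L_\om v_1+iL_\om^-v_2+\mathcal R .
\]
The remainder $\mathcal R$ is bounded by a constant times $(\phi_\om^{p-2}+\phi_\om^{q-2})|v|^2$, plus the terms $|v|^j$ for those $j\in\{p,q\}$ which exceed $2$. By Lemma \ref{lem:smooth}, the pairing of $\mathcal R$ with any of $\phi_\om$, $L_\om\phi_\om$ and $\eta_\om$ is $O(\|v\|_{H^1}^2)$. Differentiating the orthogonality conditions, we get $|\dot\om|+|\dot\vartheta-\om|\le C\|v\|_{H^1}$.

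Now consider the bounded function $A(t)=(v_2,\eta_\om)_{L^2}$. Using $L_\om\eta_\om=-\phi_\om$ and $|M'(\om)|\le C|l|$, we compute
\begin{align*}
 \dot A&=(v_1,\phi_\om)_{L^2}-(\dot\vartheta-\om)M'(\om)+O(\|v\|_{H^1}^2)\\
 &=-\nu-\bigl(M(\om)-M(\om_c)\bigr)+O\bigl(|l|\|v\|_{H^1}+\|v\|_{H^1}^2\bigr),
\end{align*}
where the second line uses the conservation of the charge. By Theorem \ref{thm:mass}, $M(\om)-M(\om_c)\ge cl^2$. By \eqref{v}, the error term is at most $C|l|^{1/2}(\nu+l^2)$. If $\ve_0$ is small enough, independently of $\ve$, we obtain $\dot A\le-\nu/2$ for all $t\ge0$. This contradicts the boundedness of $A$.
\end{proof}

\appendix
\section{The explicit threshold when $q=2p-1$}\label{app}

When $q=2p-1$ the function $\eta_0$ is elementary. For $d=1$ this was found in \cite{FH23}. It remains true in every dimension, and makes the criterion of Theorem \ref{thm:zero} explicit.

\begin{theorem}
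Let $d\ge2$ and $1<p<q=2p-1<1+4/d$. The polynomial
\[
 Q_d(s)=3s^3+(4d-1)s^2+(d^2-5d-2)s-2d(d-1)
\]
has a unique positive root $s_d$. All standing waves $e^{i\om t}\phi_\om$ with $\om>0$ are stable if and only if $p\le1+2/(d+s_d)$.
\end{theorem}

\begin{proof}
The uniqueness of $s_d$ follows from Descartes' rule of signs. Let $\sigma=1/(p-1)>d/2$ and $\varrho=(1+r^2)^{-1}$. From
\[
 \Delta\varrho^j=2j(2j+2-d)\varrho^{j+1}-4j(j+1)\varrho^{j+2}
\]
we see that $\varrho^\sigma$ solves $-\Delta\phi+a\phi^p-b\phi^q=0$ with $a=2\sigma(2\sigma+2-d)>0$ and $b=4\sigma(\sigma+1)$. By uniqueness, $\phi_0$ is obtained from $\varrho^\sigma$ by a dilation and a multiplication by a positive constant. These operations do not affect the sign of the integral in \eqref{conj}. The linearized operator $\tilde L=-\Delta+pa\varrho-qb\varrho^2$ satisfies
\begin{align*}
 \tilde L\varrho^{\sigma-1}&=4(3\sigma+1-d)\varrho^\sigma-8(2\sigma+1)\varrho^{\sigma+1},\\
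 \tilde L(2\varrho^{\sigma+1}-\varrho^\sigma)&=-2(2\sigma+2-d)\varrho^{\sigma+1}.
\end{align*}
By the characterization recalled in Section \ref{sec:zero}, $\eta_0$ corresponds to
\[
 \frac{\varrho^\sigma}{4(3\sigma+1-d)}\Bigl\{-\frac1\varrho+\frac{4(2\sigma+1)}{2\sigma+2-d}\,(2\varrho-1)\Bigr\}.
\]
For $j>d/2$ the integrals $t_j=\int_0^\infty r^{d-1}\varrho^j\,dr$ are finite and satisfy $t_{j+1}=(1-\frac d{2j})t_j$. Note that $2\sigma-1>d/2$. With $s=2\sigma-d>0$, the integral in \eqref{conj} is therefore a positive multiple of
\[
 \frac{4(d+s+1)s}{(s+2)(d+s)}-\frac{2(d+s-1)}{d-2+2s}=\frac{2Q_d(s)}{(s+2)(d+s)(d-2+2s)} .
\]
By Theorem \ref{thm:zero}, $\om_c=0$ if and only if $s\ge s_d$, and Theorem \ref{thm:stab} completes the proof.
\end{proof}

\end{document}
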